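\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\match}{\textsc{Match}_{\Pi}}
\newcommand{\mixnmatch}{\textsc{Mix-and-Match}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sd}{\mathbin{\Delta}}

\title{Mix and Match, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the vertices of a graph are divided among agents, such as
hospitals in a kidney exchange, and that an agent may withhold vertices from a
central matching mechanism in order to match them itself. Ashlagi, Fischer,
Kash, and Procaccia proved that their \mixnmatch{} mechanism is universally
strategyproof and matches, in expectation, at least half as many vertices as a
maximum matching.

We give a short, self-contained proof of this theorem. Strategyproofness rests
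on one exchange lemma, whose proof inspects only the two ends of an alternating
path. The lemma shows that an agent receives its marginal contribution to the
agents ranked above it on its side of the mechanism's bipartition. The
approximation ratio follows from a direct count.
\end{abstract}

\section{Introduction}

A kidney patient whose willing donor is incompatible can sometimes obtain a
transplant by swapping donors with another patient in the same position. Such
swaps are easier to find when hospitals pool their donor-patient pairs. A
hospital that cares about its own patients, however, may prefer to keep some
pairs out of the pool and arrange swaps among them locally. A mechanism is
\emph{strategyproof} (SP) if this is never profitable.

Roth et al.~\cite{RSUcenter} showed that an SP mechanism cannot always find the
largest possible number of swaps. Ashlagi et al.~\cite{AFKP10,AFKP15} showed
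that half of this number can be guaranteed in expectation. Their mechanism,
\mixnmatch, draws a random bipartition $\Pi$ of the hospitals and then runs a
deterministic mechanism $\match$. The latter forbids swaps between distinct
hospitals on the same side, insists on a maximum matching within each hospital,
and subject to this matches as many pairs as it can. The mechanism is easy to
describe, but its analysis is delicate. Our aim is an analysis that is about as
short as the description.

\par\medskip
\noindent\textbf{Our results.}
We reprove the two central theorems of Ashlagi et al.\ (Theorems~5.1 and~6.1
of~\cite{AFKP10}), for the same mechanisms and with no added assumptions.
Section~\ref{sec:det} deals with incentives.

\par\medskip
\textsc{Theorem~\ref{thm:sp}.}
\emph{$\match$ is SP, whatever the number of agents and the bipartition $\Pi$.}
\medskip

The proof in~\cite{AFKP10} compares the truthful and the manipulated outcome
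directly. It follows an alternating path from agent to agent and records which
matching supplies the edge at each entry and exit. It then branches on whether
the manipulator loses internal edges, on whether the two matchings have equal
size, and on the tie-breaking order, and in the last branch it switches a
carefully chosen subpath.

We instead prove a statement about a single run of the mechanism, in which no
manipulator appears: the output maximizes the total utility of every initial
segment of either side (Lemma~\ref{lem:prefix}). A counting identity replaces
the walk along the path, and the theorem follows by adding two instances of the
lemma. Section~\ref{sec:rand} then completes the proof of the main result.

\par\medskip
\textsc{Theorem~\ref{thm:approx}.}
\emph{\mixnmatch{} is universally SP and is a $2$-approximation, whatever the
number of agents.}
\medskip

For the ratio, Ashlagi et al.\ build an auxiliary matching one alternating path
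at a time and weigh the internal edges gained against the external edges lost.
We observe that arbitrary maximum matchings of the individual agents will do,
so that no paths are needed.

\section{Related Work}

\noindent\textbf{Work on incentives of hospitals.}
The mechanisms and both theorems are due to Ashlagi et al.; our comparisons
refer to the conference version~\cite{AFKP10}. That proof already switches
matchings along alternating paths, a technique going back at least to
Berge~\cite{Berge57}, and it identifies the bipartition as the source of
strategyproofness. Caragiannis et al.~\cite{CFP15} later gave a
$3/2$-approximation for two agents that is SP in expectation. Esfandiari and
Kortsarz~\cite{EK15} used \mixnmatch{} as a subroutine to reduce the variance
of utilities, and noted that its coins need only be pairwise independent. We
are not aware of an earlier proof of the two theorems along the lines given
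here.

\par\medskip
\noindent\textbf{Work on priority mechanisms.}
It is a classical property of matroids that the greedy basis is optimal for all
initial segments of the order at once~\cite{Gale68,Edmonds71}. Matroid
structure underlies the priority mechanisms of Roth et al.~\cite{RSU05} for
individual donor-patient pairs, and the truthful mechanism of Babaioff et
al.~\cite{BEF21} for matroid rank valuations. Lemma~\ref{lem:prefix} is an
analogue of the greedy property for one side of the bipartition. That agents
are truthful when they receive their marginal contribution is the principle
behind VCG mechanisms~\cite{Groves73}. Finally, the count in
Section~\ref{sec:rand} adapts the usual proof that a maximal matching has at
least half the maximum size, which Ashlagi et al.\ apply to the case of two
agents. We borrow these ideas, but none of the cited results is needed below.

\section{Preliminaries}
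\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of agents and a finite graph $G=(V,E)$ whose
vertices are partitioned into sets $V_1,\dots,V_n$, with agent $i$ owning
$V_i$. An edge is \emph{internal} if its ends have the same owner, and
\emph{external} otherwise. For a matching $M$, let $M_{ii}$ be the set of its
edges inside $V_i$, and let the \emph{utility} $u_i(M)$ be the number of
vertices of $V_i$ that it matches. For $S\subseteq N$ put
$u_S(M)=\sum_{i\in S}u_i(M)$. We write $\nu_i$ for the size of a maximum
matching of $G[V_i]$, and call $M$ \emph{full on $i$} if $|M_{ii}|=\nu_i$.

A deterministic mechanism $f$ assigns a matching to each such graph. Agent $i$
can manipulate it by hiding a set $V_i'\subseteq V_i$, so that the mechanism
sees $G'=G[V\setminus V_i']$, and afterwards adding a matching $\hat M$ on
those vertices of $V_i$, hidden or not, that $f(G')$ leaves unmatched. The
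mechanism is \emph{SP} if
\[
u_i(f(G))\ \ge\ u_i\bigl(f(G')\cup\hat M\bigr)
\]
for all $G$, $i$, $V_i'$, and $\hat M$. A randomized mechanism is
\emph{universally SP} if it is a probability distribution over deterministic SP
mechanisms; by averaging, it is then also SP in expectation. It is an
\emph{$\alpha$-approximation} if $|M^*|\le\alpha\,\mathbb{E}\,|f(G)|$ for every
graph $G$ and every maximum matching $M^*$ of $G$. Since $u_N(M)=2|M|$, this is
the same as approximating social welfare.

We recall how two matchings $M$ and $L$ are compared. A vertex meets at most
one edge of each, so the components of the symmetric difference $M\sd L$ are
alternating paths and cycles that touch no edge of $M\cap L$. For a component
$C$, both $M\sd C$ and $L\sd C$ are therefore matchings. Passing from $M$ to
$M\sd C$ is called \emph{switching} $C$. Switching a cycle does not change
which vertices are matched, and switching a path changes the status of exactly
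its two ends. Switching all components turns $M$ into $L$.

\section{Deterministic Mechanisms}
\label{sec:det}

Fix a bipartition $\Pi=(\Pi_1,\Pi_2)$ of $N$, where a side may be empty, and a
priority order on $N$ that does not depend on the graph. Ashlagi et al.\ rank
$\Pi_1$ before $\Pi_2$, but any order will do. A matching \emph{respects} $\Pi$
if each of its external edges joins agents on opposite sides. It is
\emph{feasible} if it respects $\Pi$ and is full on every agent. For example, a
union of maximum matchings of the graphs $G[V_i]$ is feasible.

\par\medskip
\noindent$\match$
\begin{enumerate}
\item Consider the feasible matchings of maximum cardinality.
\item Return one whose vector of utilities, listed in priority order, is
lexicographically largest. Any remaining tie may be broken arbitrarily.
\end{enumerate}

The outcome of a manipulation need not be feasible in the true graph. On the
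path $v_1v_2v_3v_4$ with $V_1=\{v_2,v_3\}$, $V_2=\{v_1,v_4\}$, and the two
agents on opposite sides, agent~$1$ can hide $v_3$ and bring about the matching
$\{v_1v_2\}$, which is not full on agent~$1$. We therefore compare the output
with a larger family of matchings.

Let $A$ be either side of $\Pi$ and let $B$ be the other. Define
\[
\R(G)=\{\text{matchings of $G$ that respect $\Pi$ and are full on every
$j\in B$}\}.
\]
An external edge of a matching $K\in\R(G)$ contributes one to $u_A(K)$ and one
to $u_B(K)$. These contributions cancel in the \emph{balance}
\begin{equation}
\label{eq:balance}
b(K)\ :=\ u_A(K)-u_B(K)\ =\ 2\sum_{j\in A}|K_{jj}|-2\sum_{j\in B}\nu_j .
\end{equation}
Hence \emph{the feasible matchings are exactly the members of $\R(G)$ of
maximum balance}. In particular, feasibility within $\R(G)$ can be read off
from the set of matched vertices.

Call $P\subseteq A$ an \emph{initial segment} if every agent in $P$ precedes
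every agent in $A\setminus P$.

\begin{lemma}
\label{lem:prefix}
Let $M=\match(G)$ and let $P$ be an initial segment of $A$. Then
$u_P(M)\ge u_P(L)$ for all $L\in\R(G)$.
\end{lemma}

\begin{proof}
Suppose that $u_P(L)>u_P(M)$. Then $M\sd L$ has a component $C$ such that
$K=M\sd C$ satisfies $u_P(K)>u_P(M)$. This component is a path, and one of its
ends, $x$, is owned by an agent in $P$ and becomes matched in the switch. The
other end, $y$, is the only other vertex whose status changes.

We have $K\in\R(G)$. Indeed, $K\subseteq M\cup L$ respects $\Pi$, and for
$j\in B$,
\[
|K_{jj}|+|(L\sd C)_{jj}|=|M_{jj}|+|L_{jj}|=2\nu_j,
\]
where neither term on the left can exceed $\nu_j$.

In the switch, $x$ changes the balance by $+1$ and $y$ changes it by $\pm1$.
Since $M$ has maximum balance in $\R(G)$, the change at $y$ must be $-1$. So
$b(K)=b(M)$, and $K$ is feasible. There are two ways for $y$ to lower the
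balance.
\begin{itemize}
\item Its owner is in $B$ and it becomes matched. Then $|K|=|M|+1$.
\item Its owner is in $A$ and it becomes unmatched. Then $|K|=|M|$. As $u_P$
increases, the owner of $y$ is not in $P$, and so comes after the owner of $x$.
Thus $K$ has a lexicographically larger utility vector than $M$.
\end{itemize}
Either way, the mechanism would not have returned $M$.
\end{proof}

Let $P$ be the set of agents that precede agent $i$ on its side. By the lemma,
$i$ receives the best total that $P\cup\{i\}$ can achieve minus the best total
that $P$ can achieve. A manipulation by $i$ can neither raise the first
quantity nor lower the second, and this is the whole proof of
strategyproofness.

\begin{theorem}
\label{thm:sp}
$\match$ is SP, whatever the number of agents and the bipartition $\Pi$.
\end{theorem}

\begin{proof}
Let $A$ be the side of the manipulating agent $i$, and let $P$ consist of the
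agents in $A$ that precede $i$. With $G'$ and $\hat M$ as in
Section~\ref{sec:prelim}, put
\[
M=\match(G),\qquad M'=\match(G'),\qquad L=M'\cup\hat M .
\]
Every agent in $B$ has the same internal graph in $G$ as in $G'$, and $\hat M$
lies inside $V_i$. So $L\in\R(G)$ and $u_P(L)=u_P(M')$.
Lemma~\ref{lem:prefix}, for the graph $G$ and the segment $P\cup\{i\}$, gives
\begin{equation}
\label{eq:one}
u_P(M)+u_i(M)\ \ge\ u_P(M')+u_i(L).
\end{equation}
Now delete from $M$ all edges that touch $V_i$. The result belongs to $\R(G')$.
It has the same value of $u_P$ as $M$, because no edge of $M$ joins $i$ to
another agent on its side. Lemma~\ref{lem:prefix}, for the graph $G'$ and the
segment $P$, gives
\begin{equation}
\label{eq:two}
u_P(M')\ \ge\ u_P(M).
\end{equation}
Adding \eqref{eq:one} and \eqref{eq:two} yields $u_i(M)\ge u_i(L)$.
\end{proof}

\section{Randomized Mechanisms}
\label{sec:rand}

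It remains to choose the bipartition at random.

\par\medskip
\noindent\mixnmatch
\begin{enumerate}
\item Place each agent in $\Pi_1$ or $\Pi_2$ according to an independent fair
coin.
\item Return $\match(G)$.
\end{enumerate}

\begin{theorem}
\label{thm:approx}
\mixnmatch{} is universally SP and is a $2$-approximation, whatever the number
of agents.
\end{theorem}

\begin{proof}
The distribution of $\Pi$ does not depend on the graph, so the first claim
follows from Theorem~\ref{thm:sp}.

For the second, fix a maximum matching $M^*$ of $G$ and a union $I$ of maximum
matchings of $G[V_1],\dots,G[V_n]$. Let $F$ be the set of edges of $M^*$ that
share no vertex with an edge of $I$. Each of the $2|I|$ vertices matched by $I$
lies on at most one edge of $M^*$, so $|F|\ge|M^*|-2|I|$.

Every edge of $F$ is external, since an internal one could be added to $I$.
Each edge of $F$ therefore joins opposite sides of $\Pi$ with probability
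$1/2$. The edges that do so form, together with $I$, a feasible matching, and
$\match(G)$ is at least as large as this matching. Hence
\[
\mathbb{E}\,|\match(G)|\ \ge\ |I|+\tfrac12|F|\ \ge\ \tfrac12|M^*|. \qedhere
\]
\end{proof}

\section*{Discussion}

The proof of Theorem~\ref{thm:sp} uses the bipartition for two purposes. It
makes external edges cancel in~\eqref{eq:balance}, and it ensures
in~\eqref{eq:two} that an agent cannot hurt its predecessors by withdrawing.

The proof also uses very little about the manipulation. It needs only that
$L\in\R(G)$, that $u_P(L)=u_P(M')$, and that the edges of $M$ avoiding $V_i$
form a member of $\R(G')$. All three facts persist if agent $i$ may also
conceal edges that touch $V_i$, and may cancel any edges of $M'$ that touch
$V_i$ before it matches internally. So $\match$ resists these manipulations as
well.

\begin{thebibliography}{10}

\bibitem{AFKP10}
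I.~Ashlagi, F.~Fischer, I.~A. Kash, and A.~D. Procaccia.
\newblock Mix and match.
\newblock In {\em Proceedings of the 11th ACM Conference on Electronic Commerce
(EC)}, 2010. arXiv:1006.1881.

\bibitem{AFKP15}
I.~Ashlagi, F.~Fischer, I.~A. Kash, and A.~D. Procaccia.
\newblock Mix and match: A strategyproof mechanism for multi-hospital kidney
exchange.
\newblock {\em Games and Economic Behavior}, 91:284--296, 2015.

\bibitem{BEF21}
M.~Babaioff, T.~Ezra, and U.~Feige.
\newblock Fair and truthful mechanisms for dichotomous valuations.
\newblock In {\em Proceedings of the 35th AAAI Conference on Artificial
Intelligence (AAAI)}, 2021. arXiv:2002.10704.

\bibitem{Berge57}
C.~Berge.
\newblock Two theorems in graph theory.
\newblock {\em Proceedings of the National Academy of Sciences}, 43:842--844,
1957.

\bibitem{CFP15}
I.~Caragiannis, A.~Filos-Ratsikas, and A.~D. Procaccia.
\newblock An improved 2-agent kidney exchange mechanism.
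\newblock {\em Theoretical Computer Science}, 589:53--60, 2015.

\bibitem{Edmonds71}
J.~Edmonds.
\newblock Matroids and the greedy algorithm.
\newblock {\em Mathematical Programming}, 1:127--136, 1971.

\bibitem{EK15}
H.~Esfandiari and G.~Kortsarz.
\newblock Low-risk mechanisms for the kidney exchange game.
\newblock arXiv:1507.02746, 2015.

\bibitem{Gale68}
D.~Gale.
\newblock Optimal assignments in an ordered set: An application of matroid
theory.
\newblock {\em Journal of Combinatorial Theory}, 4:176--180, 1968.

\bibitem{Groves73}
T.~Groves.
\newblock Incentives in teams.
\newblock {\em Econometrica}, 41:617--631, 1973.

\bibitem{RSU05}
A.~E. Roth, T.~S\"onmez, and M.~U. \"Unver.
\newblock Pairwise kidney exchange.
\newblock {\em Journal of Economic Theory}, 125:151--188, 2005.

\bibitem{RSUcenter}
A.~E. Roth, T.~S\"onmez, and M.~U. \"Unver.
\newblock Transplant center incentives in kidney exchange.
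\newblock Unpublished, 2005; cited after~\cite{AFKP10}.

\end{thebibliography}

\end{document}
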